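\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CL}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}{\operatorname{av}}

\begin{document}
\allowdisplaybreaks

\title[The domain of the $P(\varphi)_2$ Hamiltonian]{Dimension-free maximal inequalities and the domain of the $P(\varphi)_2$ Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the spatially cut-off $P(\varphi)_2$ Hamiltonian $H_0+V$ is self-adjoint on $\D(H_0)\cap\D(V)$ for every polynomial $P$ bounded below. Glimm and Jaffe had obtained this in degree four. It follows from $L^p$ maximal inequalities for Schr\"odinger operators with polynomial potentials, with constants depending only on $p$ and the degree. These also give dimension-free Riesz transform estimates. The proof carries the reverse H\"older method of Auscher and Ben Ali over to Gaussian measures.
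\end{abstract}

\maketitle

\begin{quote}
{\footnotesize\tableofcontents}
\end{quote}

\section{Introduction and main results}

Let $m>0$, let $P$ be a real polynomial bounded below, and let $\chi\ge0$ belong to $L^1(\RR)\cap L^2(\RR)$. The spatially cut-off $P(\varphi)_2$ Hamiltonian is $H=H_0+V$, where
\begin{equation}\label{eq:model}
H_0=\dG(\omega),\quad \omega=\Big(m^2-\frac{d^2}{dx^2}\Big)^{1/2},\quad V=\int_\RR\chi(x):\!P(\varphi(x))\!:\,dx .
\end{equation}
It is a Schr\"odinger operator in infinitely many variables (see Section \ref{sec:def}). Fock space is $L^2(\mu)$ for a Gaussian measure $\mu$, the free Hamiltonian $H_0$ is an Ornstein-Uhlenbeck operator, and $V$ is a polynomial of the same degree as $P$. Because of Wick ordering, $V$ is in general unbounded below, but Nelson and Glimm showed that
\begin{equation}\label{eq:nelson}
e^{-tV}\in L^1(\mu)\quad\text{for all } t>0
\end{equation}
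(\cite{N1,G}, see \cite[Chapter V]{Si}).

By the work of Rosen \cite{R1}, Segal \cite{Se}, and Simon and H\o egh-Krohn \cite{SH}, $H$ is essentially self-adjoint on $\D(H_0)\cap\D(V)$. This leaves the domain of its closure undetermined. To say that the closure adds nothing is to assert the maximal inequality, or quadratic estimate,
\begin{equation}\label{eq:quad}
\|H_0u\|_2+\|Vu\|_2\le C\|Hu\|_2+C'\|u\|_2,\qquad u\in\D(H_0)\cap\D(V).
\end{equation}
For which $P$ does it hold? We show that it always does.

\begin{theo}\label{th:1}
Let $\omega\ge m>0$ be a self-adjoint operator on a real separable Hilbert space and $H_0=\dG(\omega)$. Let $V$ be a real polynomial of degree at most $d$ on the associated Gaussian space, satisfying \eqref{eq:nelson}. Then $H_0+V$ is self-adjoint on $\D(H_0)\cap\D(V)$, and \eqref{eq:quad} holds with $C$ depending only on $d$. In particular, this applies to \eqref{eq:model} for all $m$, $P$ and $\chi$.
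\end{theo}

Glimm and Jaffe proved \eqref{eq:quad} for the quartic interaction in 1968 \cite{GJ}. They estimate a double commutator involving $V$ by means of the number operator, and the power of that operator which is needed grows with the degree. For general $P$, the substitute has been Rosen's higher order estimates \cite{R2}. These bound $H_0$ and $V$ by a power of $H$ that depends on $P$, and they underlie the scattering theory of the model \cite{DG}. To our knowledge, \eqref{eq:quad} has remained open for the models of degree greater than four.

We obtain Theorem \ref{th:1} from inequalities on $\RR^n$ that are uniform in $n$. Let $\gamma$ be the standard Gaussian measure on $\RR^n$ and, for $\omega_1,\dots,\omega_n>0$, let
\begin{equation}\label{eq:OU}
H_0=\sum_{i=1}^n\omega_i\,(-\partial_i^2+x_i\partial_i).
\end{equation}
For $d\ge1$ and $\alpha>0$, we write $V\in\CL(d,\alpha)$ if $V$ is not identically zero and is a finite sum
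$$
V=\sum_l|F_l|^\alpha,
$$
where each $F_l$ is a polynomial map of degree at most $d$ from $\RR^n$ to a Euclidean space. Nonzero nonnegative polynomials of degree at most $d$ belong to $\CL(d,1)$, and $|x|^\alpha$ and $\sum_i|x_i|^\alpha$ belong to $\CL(1,\alpha)$.

\begin{theo}\label{th:2}
Let $1<p<\infty$, $a>0$ and $V\in\CL(d,\alpha)$. Then
$$
\|V^aH^{-a}f\|_p\le C(p,a,d,\alpha)\,\|f\|_p
$$
in each of the following cases.
\begin{enumerate}
\item $H=H_0+V$ with $H_0$ as in \eqref{eq:OU}, and norms are taken in $L^p(\gamma)$.
\item $H=-\Delta+V$, and norms are taken in $L^p(\RR^n,dx)$.
\end{enumerate}
The constant does not depend on $n$, on the $\omega_i$, or on the number and the coefficients of the $F_l$.
\end{theo}

\begin{cor}\label{cor:1}
Let $1<p<\infty$, $V\in\CL(d,\alpha)$ and $H=-\Delta+V$. There is $C=C(p,d,\alpha)$ such that for all $u\in C_0^\infty(\RR^n)$,
\begin{gather}
\|\Delta u\|_p+\|Vu\|_p\le C\|Hu\|_p,\label{eq:max}\\
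C^{-1}\|H^{1/2}u\|_p\le\big\|\,|\nabla u|\,\big\|_p+\|V^{1/2}u\|_p\le C\|H^{1/2}u\|_p.\label{eq:riesz}
\end{gather}
\end{cor}

With constants depending on $n$, \eqref{eq:max} and \eqref{eq:riesz} are contained in the results of Shen \cite{Sh} and of Auscher and Ben Ali \cite{AB}, where earlier work on polynomials is reviewed. Dimension-free Riesz transform bounds for all $1<p<\infty$ were known for the harmonic oscillator \cite{HRST}, and for polynomials satisfying an additional condition, by Urban and Zienkiewicz \cite{UZ}. Kucharski \cite{Ku} bounded $V^aH^{-a}$ uniformly in $n$ for potentials comparable to $\sum_i|x_i|^\alpha$ with $\alpha\le2$. For $p\le2$ there are results for all $V\ge0$ \cite{KW,Dz}. The papers \cite{UZ,Ku} go through an $L^\infty$ estimate. We do not treat that endpoint, and it fails in item 1 (Remark \ref{rem:infty}).

The idea of the proof comes from \cite{AB}. There, maximal inequalities are obtained from reverse H\"older inequalities for $V$ on cubes, with no derivative of $V$ and no auxiliary global weight. The local behaviour on a cube $Q$ of side $R$ is governed by the number $R^2\av_QV$, and an improved Fefferman-Phong inequality yields decay faster than any power of it. This point of view suits \eqref{eq:model}, where commutators are the obstacle. The constants of \cite{AB} depend on $n$, however, so each step has to be rebuilt. We use the following tools.

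1) Gaussian measures in place of cubes. Polynomials satisfy reverse H\"older inequalities for them uniformly in $n$.

2) A splitting of the Ornstein-Uhlenbeck process on a time interval into a frozen part and a stationary fluctuation.

3) A Fefferman-Phong inequality for the fluctuation, with arbitrary polynomial decay.

4) A packing estimate for the critical scales, which replaces the stopping time on dyadic cubes.

5) For \eqref{eq:riesz}, the complex interpolation argument of \cite{AB}.

\section{A Fefferman-Phong inequality on path space}\label{sec:FP}

Let $\omega$ be the diagonal matrix with entries $\omega_i>0$. The semigroup $T_t=e^{-tH_0}$ of \eqref{eq:OU} is given by Mehler's formula
$$
T_tf(z)=\int f\big(e^{-t\omega}z+(1-e^{-2t\omega})^{1/2}y\big)\,d\gamma(y).
$$
We regard $T_tf(z)$ as the average of $f$ on a cube of side $\sqrt t$, so that $t\,T_tV(z)$ corresponds to $R^2\av_QV$. Let $(X_s)_{s\ge0}$ be the stationary Ornstein-Uhlenbeck process. It is the continuous centred Gaussian process with independent coordinates and $\EE X^i_sX^i_{s'}=e^{-\omega_i|s-s'|}$, and it is a reversible Markov process with semigroup $T_t$.

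If one conditions on $X_0=z$, the law of $X_s$ drifts with $s$ at a speed over which we have no control. The next lemma provides another conditioning, under which this law does not move.

\begin{lem}\label{lem:split}
Let $t>0$. There is a continuous centred Gaussian process $(G_s)_{0\le s\le t}$ in $\RR^n$ with the following properties.
\begin{enumerate}
\item Each $G_s$ has law $\gamma$, and $G_0$ is independent of $G_t$.
\item Set $Y^z_s=e^{-t\omega/2}z+(1-e^{-t\omega})^{1/2}G_s$. If $Z$ has law $\gamma$ and is independent of $G$, then $(Y^Z_s)_{0\le s\le t}$ has the law of $(X_s)_{0\le s\le t}$.
\item For $k\ge1$ and $0\le\theta<1$, the covariance matrix of the vector $(G_{(j+\theta)t/k})_{0\le j<k}\in\RR^{kn}$ is at least $\delta_kI$, where $\delta_k\in(0,1)$ depends only on $k$.
\end{enumerate}
\end{lem}

\paragraph{\bf Proof} The function
$$
\rho_i(s)=\frac{\big(e^{-\omega_it|s|}-e^{-\omega_it}\big)_+}{1-e^{-\omega_it}},\qquad s\in\RR,
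$$
is even, Lipschitz, convex on $[0,\infty)$, equal to $1$ at $0$ and to $0$ for $|s|\ge1$. By P\'olya's criterion it is positive definite. Let $G$ have independent coordinates with $\EE G^i_sG^i_{s'}=\rho_i((s-s')/t)$. It has a continuous version by Kolmogorov's theorem. Items 1 and 2 follow by computing covariances.

For item 3, we may treat each coordinate separately. Put $r_j=\rho_i(j/k)$ for $j\ge0$. This sequence is convex and vanishes for $j\ge k$. Summing by parts twice gives
$$
r_j=\sum_{\nu=1}^kc_\nu\Big(1-\frac j\nu\Big)_+,\qquad c_\nu=\nu\,(r_{\nu-1}-2r_\nu+r_{\nu+1})\ge0,
$$
and $\sum c_\nu=r_0=1$. Hence the covariance matrix $(r_{|j-j'|})_{0\le j,j'<k}$ is a convex combination of the $k$ matrices $\big((1-|j-j'|/\nu)_+\big)$. The matrix with index $\nu$ is the Gram matrix in $\ell^2(\ZZ)$ of the linearly independent vectors $\nu^{-1/2}\mathbf 1_{\{j,\dots,j+\nu-1\}}$, so it is positive definite. These $k$ matrices depend on nothing but $k$. \qed

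\medskip

A polynomial is small with probability at most a small power of the threshold (Proposition \ref{pro:poly}). Sampling it at several points improves this to any power, even if the samples are strongly correlated. The statement is in the spirit of Norris's lemma \cite{No}. Norms of polynomials are taken in $L^2(\gamma)$.

\begin{lem}\label{lem:small}
For all integers $d\ge0$ and $N\ge1$ there is $k=k(d,N)$ with the following property. Let $0<\delta<1$, and let $G_1,\dots,G_k$ be jointly Gaussian, each of law $\gamma$, with joint covariance at least $\delta I$. If $F\not\equiv0$ is a polynomial map of degree at most $d$ from $\RR^n$ to a Euclidean space, then
$$
\PP\Big(\max_j|F(G_j)|\le\ep\|F\|_2\Big)\le C(d,N,\delta)\,\ep^N,\qquad\ep>0 .
$$
\end{lem}

It matters that $k$ does not depend on $\delta$, as we shall take $\delta=\delta_k$.

\medskip

\paragraph{\bf Proof} We argue by induction on $d$. For $d=0$, take $k=1$ and $C=1$. Let $d\ge1$ and set
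$$
\kappa=\max\big(k(d-1,4N),\,2dN\big),\qquad k=2\kappa .
$$
We may assume $\|F\|_2=1$ and $\ep\le1/16$. Let $\bar F=\int F\,d\gamma$.

Suppose first that $\|F-\bar F\|_2\le\ep^{1/4}$. Then $|\bar F|^2\ge3/4$, so $|F(G_1)|\le\ep$ implies $|F(G_1)-\bar F|\ge1/2$. By Chebyshev's inequality and Proposition \ref{pro:poly}, the probability of this is at most $2^{4N}\|F-\bar F\|_{4N}^{4N}\le C\ep^N$.

Suppose now that $\|F-\bar F\|_2>\ep^{1/4}$. Let $\sigma=(\delta/2)^{1/2}$ and $\tau=(1-\sigma^2)^{1/2}$. We can realize the $G_j$ as
$$
G_j=\tau G_j'+\sigma\xi_j,
$$
where $\xi_1,\dots,\xi_k$ have law $\gamma$ and are independent of each other and of $G'=(G'_j)$. The $G'_j$ are jointly Gaussian, each of law $\gamma$, with joint covariance at least $(\delta/2)I$. Define
$$
E(y)=\int\xi\otimes F(\tau y+\sigma\xi)\,d\gamma(\xi)=\sigma\int(\nabla F)(\tau y+\sigma\xi)\,d\gamma(\xi).
$$
This is a polynomial map of degree at most $d-1$, whose values we measure in the Hilbert-Schmidt norm. The first expression and Bessel's inequality give
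\begin{equation}\label{eq:bessel}
\|F(\tau y+\sigma\,\cdot\,)\|_2\ge|E(y)|.
\end{equation}
In the second expression, the averaging multiplies the Hermite component of order $j$ of $\nabla F$ by $\tau^j$. With the Gaussian Poincar\'e inequality we get
$$
\|E\|_2\ge\sigma\tau^{d-1}\|\nabla F\|_2\ge\sigma\tau^{d-1}\ep^{1/4}.
$$

Let $J$ be the random set of indices $j$ with $|E(G'_j)|\le\ep^{1/2}$. For $j\in J$ we have $|E(G_j')|\le C\ep^{1/4}\|E\|_2$. Apply the induction hypothesis, with $4N$ and $\delta/2$, to $E$ and to each set of $k(d-1,4N)$ indices. This yields
$$
\PP(\#J\ge\kappa)\le C(\ep^{1/4})^{4N}=C\ep^N .
$$
If $\#J<\kappa$, there are at least $\kappa$ indices outside $J$. Conditionally on $G'$, the events $\{|F(G_j)|\le\ep\}$ are independent. For $j\notin J$, each has conditional probability at most $C\ep^{1/(2d)}$, by \eqref{eq:bessel} and Proposition \ref{pro:poly}. So this case contributes at most $C\ep^{\kappa/(2d)}\le C\ep^N$. \qed

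\medskip

We now come to the local estimates. The first is a reverse H\"older inequality. The second corresponds to the decay in $R^2\av_QV$ of \cite[Section 8]{AB}.

\begin{pro}\label{pro:FP}
Let $V\in\CL(d,\alpha)$, $t>0$ and $z\in\RR^n$. Let $Y_s=Y^z_s$ be as in Lemma \ref{lem:split} and set $w=T_{t/2}V(z)$. For all $0<q<\infty$ and all integers $N\ge1$,
\begin{align}
\big(\EE\,V(Y_0)^q\big)^{1/q}&\le C(q,d,\alpha)\,w,\label{eq:RH}\\
\EE\exp\Big(-\int_0^tV(Y_s)\,ds\Big)&\le\frac{C(N,d,\alpha)}{(1+tw)^N}.\label{eq:FP}
\end{align}
\end{pro}

\paragraph{\bf Proof} By Mehler's formula, $\EE f(Y_s)=T_{t/2}f(z)$ for every $s\in[0,t]$. Write $V(Y_s)=\sum_l|\widetilde F_l(G_s)|^\alpha$, where $\widetilde F_l$ is $F_l$ composed with an affine map, and discard the terms that vanish identically. Then $w=\sum_lw_l$ with $w_l=\|\widetilde F_l\|_\alpha^\alpha$, and $w_l$ is comparable to $\|\widetilde F_l\|_2^\alpha$ by Proposition \ref{pro:poly}. It suffices to prove \eqref{eq:RH} for $q\ge1$. In that case it follows from Minkowski's inequality and the same proposition.

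For \eqref{eq:FP}, take $k=k(d,N')$ with an integer $N'>N\alpha$, and put
$$
S_l(\theta)=\sum_{j=0}^{k-1}\big|\widetilde F_l(G_{(j+\theta)t/k})\big|^\alpha,\qquad0\le\theta<1 .
$$
Lemma \ref{lem:small} applies with $\delta=\delta_k$, by item 3 of Lemma \ref{lem:split}. Integrating the resulting bound on the distribution function gives $\EE\,(S_l(\theta)/w_l)^{-N}\le C$. Now $A=\int_0^tV(Y_s)\,ds$ satisfies
$$
\frac{kA}{tw}=\int_0^1\sum_l\frac{w_l}w\,\frac{S_l(\theta)}{w_l}\,d\theta .
$$
The right hand side is an average and $y\mapsto y^{-N}$ is convex. Hence $\EE A^{-N}\le C(tw)^{-N}$. We conclude from $e^{-A}\le\min(1,N!\,A^{-N})$. \qed

\section{Definitions of the operators}\label{sec:def}

Let $V\ge0$ be continuous on $\RR^n$, with polynomial growth. We define $H=H_0+V$ on $L^2(\gamma)$ as the self-adjoint operator of the closed form
$$
\int\sum_i\omega_i|\partial_iu|^2+V|u|^2\,d\gamma
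$$
on its maximal domain, which contains all polynomials. The Feynman-Kac formula reads
\begin{equation}\label{eq:FK}
\int f\,e^{-tH}g\,d\gamma=\EE\Big[f(X_0)\,e^{-\int_0^tV(X_s)ds}\,g(X_t)\Big],\qquad f,g\ge0 .
\end{equation}
The operator $-\Delta+V$ on $L^2(\RR^n,dx)$ is defined likewise, and has the analogous formula with Brownian motion. In both cases we set, for $g\ge0$,
$$
H^{-a}g=\frac1{\Gamma(a)}\int_0^\infty t^{a}e^{-tH}g\,\frac{dt}t\in[0,\infty],
$$
and we extend this by linearity to those $g$ for which $H^{-a}|g|$ is finite almost everywhere. Note that
\begin{equation}\label{eq:dom}
|(H+\lambda)^{-a}g|\le H^{-a}|g|,\qquad\lambda>0 .
\end{equation}

We turn to infinitely many variables, and refer to \cite{J,Si} for what follows. Let $\hh$ be a real separable Hilbert space. Let $(\phi(h))_{h\in\hh}$ be a centred Gaussian family with covariance $\langle h,h'\rangle$, which generates the $\sigma$-algebra of a probability space with measure $\mu$. The complex space $L^2(\mu)$ is the orthogonal sum of the Wiener chaoses, the one of order $j$ being the closed span of the Wick products $:\!\phi(h_1)\cdots\phi(h_j)\!:$. The number operator $\NN$ equals $j$ on it. A \emph{polynomial of degree at most $d$} is any element of the sum of the chaoses of order at most $d$. It acts by multiplication on its maximal domain.

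For $\omega\ge m>0$ self-adjoint on $\hh$, the self-adjoint operator $H_0=\dG(\omega)$ acts on Wick products with $h_i\in\D(\omega)$ by
$$
H_0:\!\phi(h_1)\cdots\phi(h_j)\!:\ =\sum_i:\!\phi(h_1)\cdots\phi(\omega h_i)\cdots\phi(h_j)\!:\,.
$$
The Wick products with all $h_i$ in a given core of $\omega$ span a core of $H_0$. Since $H_0$ and $\NN$ commute and $H_0\ge m\NN$, we have $m\|\NN u\|_2\le\|H_0u\|_2$.

Let $\mathfrak e\subset\D(\omega)$ be a subspace of finite dimension $n$, and let $\EE_{\mathfrak e}$ be the conditional expectation given $(\phi(h))_{h\in\mathfrak e}$. In a Wick product, $\EE_{\mathfrak e}$ replaces each $h_i$ by its projection on $\mathfrak e$. Choose an orthonormal basis $(e_i)$ of $\mathfrak e$ with $\langle\omega e_i,e_j\rangle=\omega_i\delta_{ij}$. The variables $x_i=\phi(e_i)$ identify the range of $\EE_{\mathfrak e}$ with $L^2(\gamma)$. If $H_0^{\mathfrak e}$ denotes the operator \eqref{eq:OU} in these variables, then
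\begin{equation}\label{eq:compress}
\EE_{\mathfrak e}H_0v=H_0^{\mathfrak e}v\quad\text{for every polynomial $v$ in } x_1,\dots,x_n .
\end{equation}

In \eqref{eq:model}, $\hh=L^2(\RR)$ and the field is $\varphi(h)=\phi((2\omega)^{-1/2}h)$. The only facts we use about the interaction $V$ are that it is a real polynomial of degree at most $\deg P$ and that it satisfies \eqref{eq:nelson}.

\section{A packing estimate for the critical scales}

The quantity $t\,T_tV$ need not be monotone in $t$, and it may be close to $1$ at many scales. These scales nevertheless satisfy a Carleson condition, whatever $V$ is. For $0<b\le1$, let
$$
\psi(y)=\frac{y^b}{(1+y^b)^2},\qquad y\ge0 .
$$

\begin{lem}\label{lem:carleson}
Let $0\le V\in L^1(\gamma)$, $1<q<\infty$ and $0\le h\in L^q(\gamma)$. Then
$$
\int_0^\infty\!\!\int(T_th)^q\,\psi(t\,T_tV)\,d\gamma\,\frac{dt}t\le C(q,b)\,\|h\|_q^q .
$$
\end{lem}

\paragraph{\bf Proof} We use Rota's representation of the semigroup by a martingale \cite{Ro}. Fix $\theta\in[1,2)$. For $j\in\ZZ$, put $t_j=\theta2^{-j}$ and $\F_j=\sigma(X_s\,;\,s\ge t_j)$, an increasing filtration. By the Markov property and reversibility,
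$$
M_j:=T_{t_j}h(X_{t_j})=\EE[h(X_0)\,|\,\F_j],
$$
and the same holds for $V$. So $y_j=t_j\,T_{t_j}V(X_{t_j})$ satisfies $\EE[y_{j+1}\,|\,\F_j]=y_j/2$.

The function $\Psi(y)=y^b/(1+y^b)$ is concave, takes its values in $[0,1]$, and satisfies $\Psi(y)-\Psi(y/2)\ge(1-2^{-b})\psi(y)$. By Jensen's inequality,
$$
(1-2^{-b})\,\psi(y_j)\le\Psi(y_j)-\EE[\Psi(y_{j+1})\,|\,\F_j].
$$
The sum over $j\ge i$ telescopes after conditioning on $\F_i$, and we obtain
$$
\EE\Big[\sum_{j\ge i}\psi(y_j)\,\Big|\,\F_i\Big]\le C_b:=(1-2^{-b})^{-1}.
$$

Fix $K\ge1$. Let $U_j=\max_{-K\le i\le j}M_i^q$ for $j\ge-K$, and $U_{-K-1}=0$. This sequence is adapted and nondecreasing, so
$$
\EE\sum_{j=-K}^KM_j^q\psi(y_j)\le\EE\sum_{i=-K}^K(U_i-U_{i-1})\sum_{j=i}^K\psi(y_j)\le C_b\,\EE U_K .
$$
By Doob's inequality, $\EE U_K\le(q')^q\|h\|_q^q$. Recall that each $X_{t_j}$ has law $\gamma$. It remains to let $K\to\infty$ and to integrate over $[1,2)$ against $d\theta/\theta$. \qed

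\section{$L^p$ maximal inequalities}

\paragraph{\bf Proof of Theorem \ref{th:2}, item 1} Let $f,g\ge0$, and fix $r$ with $1<r<\min(p,p')$. For $t>0$, formula \eqref{eq:FK} and Lemma \ref{lem:split} give
$$
\int fV^a\,e^{-tH}g\,d\gamma=\int\EE\big[f(Y^z_0)\,g(Y^z_t)\,V(Y^z_0)^a\,e^{-A^z}\big]\,d\gamma(z),
$$
where $A^z=\int_0^tV(Y_s^z)\,ds$. For fixed $z$, we apply H\"older's inequality with exponents $r$, $2r'$, $2r'$ to the three factors $f(Y_0^z)g(Y_t^z)$, $V(Y_0^z)^a$ and $e^{-A^z}$.

Since $Y^z_0$ and $Y^z_t$ are independent, the $L^r$ norm of the first factor is exactly
$$
\big(T_{t/2}(f^r)(z)\big)^{1/r}\,\big(T_{t/2}(g^r)(z)\big)^{1/r}.
$$
Let $w=T_{t/2}V(z)$. By \eqref{eq:RH}, the norm of the second factor is at most $Cw^a$. The norm of the third is at most $(\EE e^{-A^z})^{1/(2r')}$, hence at most $C(1+tw)^{-a-1}$ by \eqref{eq:FP} with $N\ge2r'(a+1)$. With $b=\min(a,1)$ in the definition of $\psi$, we have
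$$
(tw)^a(1+tw)^{-a-1}\le C\,\psi(tw/2).
$$
We multiply by $t^a$, integrate against $dt/t$ and change $t$ to $2t$. This gives
$$
\int f\,V^aH^{-a}g\,d\gamma\le C\int_0^\infty\!\!\int\big(T_t(f^r)\big)^{1/r}\big(T_t(g^r)\big)^{1/r}\,\psi(t\,T_tV)\,d\gamma\,\frac{dt}t .
$$
Apply H\"older's inequality with exponents $p'$ and $p$ for the measure $\psi(t\,T_tV)\,d\gamma\,dt/t$. Then use Lemma \ref{lem:carleson} twice, with $(h,q)=(f^r,p'/r)$ and with $(h,q)=(g^r,p/r)$. The right hand side is thus at most $C\|f\|_{p'}\|g\|_p$, and all constants depend only on $p,a,d,\alpha$. \qed

\medskip

\paragraph{\bf Proof of Theorem \ref{th:2}, item 2} Let $\ep>0$. We apply item 1 with all $\omega_i=\ep^2$ to the potential $V(\cdot/\ep)\in\CL(d,\alpha)$. In the variable $y=x/\ep$, the operator is $-\Delta+\ep^2y\cdot\nabla+V$ and the measure is a multiple of $e^{-\ep^2|y|^2/2}dy$. The multiple cancels because $1/p+1/p'=1$. So, for nonnegative continuous $f,g$ with compact support,
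\begin{multline*}
\int_0^\infty\!\!\int_{\RR^n} t^af(y)V(y)^a\,\EE\Big[e^{-\int_0^tV(X^{\ep,y}_s)ds}g(X^{\ep,y}_t)\Big]e^{-\ep^2|y|^2/2}\,dy\,\frac{dt}t\\
\le C\|f\|_{L^{p'}(dy)}\|g\|_{L^p(dy)} .
\end{multline*}
Here $X^{\ep,y}_s=y+\sqrt2\,W_s-\ep^2\int_0^sX^{\ep,y}_{s'}ds'$ and $W$ is a Brownian motion. As $\ep\to0$, $X^{\ep,y}_s\to y+\sqrt2\,W_s$ locally uniformly in $s$. Fatou's lemma and the Feynman-Kac formula for $-\Delta+V$ give the result for such $g$. A general $g\ge0$ in $L^p$ is a limit of such functions in norm and almost everywhere, and we use Fatou's lemma once more. \qed

\medskip

\paragraph{\bf Proof of \eqref{eq:max}} For $u\in C_0^\infty(\RR^n)$, write $u=(H+\lambda)^{-1}(H+\lambda)u$. By \eqref{eq:dom} and item 2 with $a=1$, we have $\|Vu\|_p\le C\|(H+\lambda)u\|_p$. Let $\lambda\to0$, and use $\Delta u=Vu-Hu$. \qed

\begin{rem}\label{rem:infty}
Item 1 fails for $p=\infty$. Take $n=1$, $V=x^2$ and let $\omega_1\to\infty$. For each $x$ and $t$, Jensen's inequality gives $e^{-tH}1(x)\ge\exp(-\int_0^tT_sV(x)\,ds)$, and the right hand side tends to $e^{-t}$. Hence $\liminf VH^{-1}1(x)\ge x^2$. This is why the proof relies on a reverse H\"older inequality rather than on a pointwise bound for $V$.
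\end{rem}

\section{Complex interpolation}

We prove \eqref{eq:riesz} by the argument of \cite[Section 6]{AB}, keeping track of the constants. We need two published results, valid for $1<p<\infty$ with $C_p$ depending only on $p$. By Cowling \cite{C}, if $L\ge0$ is self-adjoint and injective and $e^{-tL}$ is a contraction on every $L^q$, $1\le q\le\infty$, then $\|L^{iy}\|_{p\to p}\le C_pe^{\pi|y|}$ for $y\in\RR$. By Stein \cite{St},
\begin{equation}\label{eq:stein}
C_p^{-1}\|(-\Delta)^{1/2}u\|_p\le\big\|\,|\nabla u|\,\big\|_p\le C_p\|(-\Delta)^{1/2}u\|_p .
\end{equation}

Fix $\lambda>0$, and let $A=-\Delta+\lambda$ and $B=H+\lambda$. For $f\in L^2\cap L^p$, Theorem \ref{th:2} and \eqref{eq:dom} show that $AB^{-1}f=f-VB^{-1}f$ lies in $L^2\cap L^p$, with $L^p$ norm at most $C\|f\|_p$. For $g$ in the Schwartz class, the function
$$
z\mapsto e^{z^2}\langle B^{-z}f,A^{\bar z}g\rangle
$$
is bounded and continuous on the strip $0\le\operatorname{Re}z\le1$, and analytic inside. By the above and Cowling's theorem, it is at most $C\|f\|_p\|g\|_{p'}$ in modulus on both boundary lines. The three lines theorem, together with Theorem \ref{th:2} for $a=1/2$, gives
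\begin{equation}\label{eq:half}
\|A^{1/2}B^{-1/2}f\|_p+\|V^{1/2}B^{-1/2}f\|_p\le C(p,d,\alpha)\|f\|_p .
\end{equation}

Let $u\in C_0^\infty(\RR^n)$. Then $B^{1/2}u=B^{-1/2}Bu\in L^2\cap L^p$, and \eqref{eq:half} bounds $\|A^{1/2}u\|_p+\|V^{1/2}u\|_p$ by $C\|B^{1/2}u\|_p$. The converse bound follows from \eqref{eq:half} for $p'$ and the identity
$$
\langle B^{1/2}u,f\rangle=\langle A^{1/2}u,A^{1/2}B^{-1/2}f\rangle+\langle V^{1/2}u,V^{1/2}B^{-1/2}f\rangle .
$$
Finally, for $L=-\Delta$ or $L=H$,
$$
(L+\lambda)^{1/2}u-L^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-\lambda t})\,e^{-tL}u\,\frac{dt}{t^{3/2}}
$$
has $L^p$ norm at most $\lambda^{1/2}\|u\|_p$. We let $\lambda\to0$ and use \eqref{eq:stein}. This completes the proof of Corollary \ref{cor:1}.

\section{The domain of $H$ in Fock space}

In this section $H_0=\dG(\omega)$, $V$ is as in Theorem \ref{th:1}, norms are taken in $L^2(\mu)$ unless indicated, and $\D=\D(H_0)\cap\D(V)$. We write $V=|V|-2V_-$, with $V_-=\max(-V,0)$. The function $|V|$ is not a polynomial, but its finite-dimensional approximations belong to $\CL(d,1)$, and this is enough.

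\begin{pro}\label{pro:abs}
The operator $K=H_0+|V|$ is self-adjoint on $\D$, and
$$
\|H_0u\|+\|Vu\|\le C(d)\,\|Ku\|,\qquad u\in\D .
$$
\end{pro}

\paragraph{\bf Proof} Choose an increasing sequence of finite-dimensional subspaces $\mathfrak e_k\subset\D(\omega)$ whose union is a core of $\omega$. Let $\EE_k=\EE_{\mathfrak e_k}$, and let $\mathcal P_k$ be the space of polynomials in the $\phi(h)$, $h\in\mathfrak e_k$. Then $V_k=\EE_kV\in\mathcal P_k$ has degree at most $d$, and $V_k\to V$ in $L^2(\mu)$.

Fix $\lambda>0$ and $f\in L^2(\mu)$, and set
$$
u_k=\big(H_0^{\mathfrak e_k}+|V_k|+\lambda\big)^{-1}\EE_kf .
$$
We have $\|u_k\|\le\|f\|/\lambda$. Either $V_k=0$ or $|V_k|\in\CL(d,1)$, so item 1 of Theorem \ref{th:2} and \eqref{eq:dom} give
$$
\|V_ku_k\|\le C(d)\|f\| .
$$
Along a subsequence, $u_k$ and $|V_k|u_k$ converge weakly in $L^2(\mu)$. Let $u$ be the limit of $u_k$. For bounded $v$ we have $|V_k|v\to|V|v$ in $L^2(\mu)$, so the limit of $|V_k|u_k$ is $|V|u$. Thus $u\in\D(V)$ and $\|Vu\|\le C(d)\|f\|$.

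Let $v\in\mathcal P_l$ and $k\ge l$. By the definition of $u_k$ and \eqref{eq:compress},
$$
\langle u_k,H_0v\rangle+\langle(|V_k|+\lambda)u_k,v\rangle=\langle f,v\rangle .
$$
In the limit, $\langle u,H_0v\rangle=\langle f-|V|u-\lambda u,v\rangle$. Since $\bigcup_l\mathcal P_l$ is a core of $H_0$, we get $u\in\D(H_0)$ and $(K+\lambda)u=f$.

So $K$ is symmetric and nonnegative on $\D$, and $K+\lambda$ maps $\D$ onto $L^2(\mu)$. Hence $K$ is self-adjoint. As $K+\lambda$ is injective, we have also shown that $\|Vu\|\le C(d)\|(K+\lambda)u\|$ for every $u\in\D$. Let $\lambda\to0$, and estimate $H_0u=Ku-|V|u$ by the triangle inequality. \qed

\medskip

The negative part is a small perturbation. This is a form of Feissner's higher order logarithmic Sobolev inequality \cite{F}, and we include a short proof.

\begin{lem}\label{lem:neg}
If \eqref{eq:nelson} holds, then for every $\ep>0$ there is $C_\ep$ such that
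$$
\|V_-u\|\le\ep\|H_0u\|+C_\ep\|u\|,\qquad u\in\D(H_0).
$$
\end{lem}

\paragraph{\bf Proof} Let $\Lambda\ge1$. For $j\ge0$, let $S_j=\{2^j\le V_-<2^{j+1}\}$, and let $\Pi_j$ be the orthogonal projection on the chaoses of order at most $\Lambda2^j$. By \eqref{eq:nelson}, $\mu(S_j)\le C(t)e^{-t2^j}$ for every $t>0$. H\"older's inequality and \eqref{eq:hyper} with $q=4$ then give
$$
\|\mathbf 1_{S_j}\Pi_ju\|\le\mu(S_j)^{1/4}\,3^{\Lambda2^{j-1}}\|u\|\le C_\Lambda e^{-2^j}\|u\| .
$$
Also, expanding $u$ in chaoses and summing a geometric series,
$$
\sum_{j\ge0}4^j\|u-\Pi_ju\|^2\le\frac4{3\Lambda^2}\|\NN u\|^2\le\frac4{3\Lambda^2m^2}\|H_0u\|^2 .
$$
Since
$$
\|V_-u\|^2\le\|u\|^2+8\sum_{j\ge0}4^j\big(\|\mathbf 1_{S_j}\Pi_ju\|^2+\|u-\Pi_ju\|^2\big),
$$
it suffices to take $\Lambda$ large. \qed

\medskip

\paragraph{\bf Proof of Theorem \ref{th:1}} By Lemma \ref{lem:neg} and Proposition \ref{pro:abs}, there is $C''$ such that
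$$
\|2V_-u\|\le\tfrac12\|Ku\|+C''\|u\|,\qquad u\in\D .
$$
By the Kato-Rellich theorem, $H=K-2V_-$ is self-adjoint on $\D$. The same inequality gives $\|Ku\|\le2\|Hu\|+2C''\|u\|$. Inserting this in Proposition \ref{pro:abs} proves \eqref{eq:quad}, with $C=2C(d)$. \qed

\section{Some facts about Gaussian polynomials}

We have used two classical inequalities. The first is a consequence of Nelson's hypercontractive estimate (\cite{N2}, see \cite[Chapter 5]{J}). On any Gaussian space, a scalar polynomial $Q$ of degree at most $D$ satisfies
\begin{equation}\label{eq:hyper}
\|Q\|_q\le(q-1)^{D/2}\|Q\|_2,\qquad2\le q<\infty .
\end{equation}
The second is due to Carbery and Wright \cite[Theorem 8]{CW}. There is an absolute constant $C$ such that a nonzero real polynomial $Q$ of degree at most $D$ on $\RR^n$, $D\ge1$, satisfies
\begin{equation}\label{eq:CW}
\gamma\{|Q|\le\ep\|Q\|_2\}\le CD\,\ep^{1/D},\qquad\ep>0 .
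\end{equation}
Here is the vector-valued form needed in Section \ref{sec:FP}.

\begin{pro}\label{pro:poly}
Let $F\not\equiv0$ be a polynomial map of degree at most $d$ from $\RR^n$ to a Euclidean space, $d\ge1$.
\begin{enumerate}
\item For $0<q<\infty$, $C(d,q)^{-1}\|F\|_2\le\|F\|_q\le C(d,q)\|F\|_2$.
\item For $\ep>0$, $\gamma\{|F|\le\ep\|F\|_2\}\le Cd\,\ep^{1/d}$.
\end{enumerate}
The constants depend neither on $n$ nor on the target space.
\end{pro}

\paragraph{\bf Proof} Let $F^1,F^2,\dots$ be the components of $F$. For $q\ge2$, Minkowski's inequality gives $\|F\|_q^2\le\sum_i\|F^i\|_q^2$, and we apply \eqref{eq:hyper}. For $q<2$, H\"older's inequality gives $\|F\|_2\le\|F\|_q^\theta\|F\|_4^{1-\theta}$ with $\theta\in(0,1)$ depending on $q$, and we use the case $q=4$. The remaining inequalities in item 1 hold because $\gamma$ is a probability measure. For item 2, apply \eqref{eq:CW} to $Q=|F|^2$, which has degree at most $2d$ and satisfies $\|Q\|_2\ge\|F\|_2^2$. \qed

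\begin{thebibliography}{HRST}

\bibitem[AB]{AB} P. Auscher and B. Ben Ali, Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials, \emph{Ann. Inst. Fourier} 57 (2007), 1975--2013.

\bibitem[CW]{CW} A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\RR^n$, \emph{Math. Res. Lett.} 8 (2001), 233--248.

\bibitem[C]{C} M. Cowling, Harmonic analysis on semigroups, \emph{Ann. of Math.} 117 (1983), 267--283.

\bibitem[DG]{DG} J. Derezi\'nski and C. G\'erard, Spectral and scattering theory of spatially cut-off $P(\varphi)_2$ Hamiltonians, \emph{Comm. Math. Phys.} 213 (2000), 39--125.

\bibitem[Dz]{Dz} J. Dziuba\'nski, On dimension-free and potential-free estimates for Riesz transforms associated with Schr\"odinger operators, arXiv preprint.

\bibitem[F]{F} G. Feissner, Hypercontractive semigroups and Sobolev's inequality, \emph{Trans. Amer. Math. Soc.} 210 (1975), 51--62.

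\bibitem[G]{G} J. Glimm, Boson fields with nonlinear self-interaction in two dimensions, \emph{Comm. Math. Phys.} 8 (1968), 12--25.

\bibitem[GJ]{GJ} J. Glimm and A. Jaffe, A $\lambda\varphi^4$ quantum field theory without cutoffs. I, \emph{Phys. Rev.} 176 (1968), 1945--1951.

\bibitem[HRST]{HRST} E. Harboure, L. de Rosa, C. Segovia and J. L. Torrea, $L^p$-dimension free boundedness for Riesz transforms associated to Hermite functions, \emph{Math. Ann.} 328 (2004), 653--682.

\bibitem[J]{J} S. Janson, \emph{Gaussian Hilbert spaces}, Cambridge University Press, 1997.

\bibitem[Ku]{Ku} M. Kucharski, Dimension-free estimates for positivity-preserving Riesz transforms related to Schr\"odinger operators with certain potentials, arXiv preprint.

\bibitem[KW]{KW} M. Kucharski and B. Wr\'obel, On $L^p$ estimates for positivity-preserving Riesz transforms related to Schr\"odinger operators, arXiv preprint.

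\bibitem[N1]{N1} E. Nelson, A quartic interaction in two dimensions, in \emph{Mathematical theory of elementary particles}, MIT Press, 1966, 69--73.

\bibitem[N2]{N2} E. Nelson, The free Markoff field, \emph{J. Funct. Anal.} 12 (1973), 211--227.

\bibitem[No]{No} J. Norris, Simplified Malliavin calculus, in \emph{S\'eminaire de Probabilit\'es XX}, Lecture Notes in Math. 1204, Springer, 1986, 101--130.

\bibitem[R1]{R1} L. Rosen, A $\lambda\phi^{2n}$ field theory without cutoffs, \emph{Comm. Math. Phys.} 16 (1970), 157--183.

\bibitem[R2]{R2} L. Rosen, The $(\phi^{2n})_2$ quantum field theory: higher order estimates, \emph{Comm. Pure Appl. Math.} 24 (1971), 417--457.

\bibitem[Ro]{Ro} G.-C. Rota, An ``Alternierende Verfahren'' for general positive operators, \emph{Bull. Amer. Math. Soc.} 68 (1962), 95--102.

\bibitem[Se]{Se} I. Segal, Construction of non-linear local quantum processes. I, \emph{Ann. of Math.} 92 (1970), 462--481.

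\bibitem[Sh]{Sh} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, \emph{Ann. Inst. Fourier} 45 (1995), 513--546.

\bibitem[Si]{Si} B. Simon, \emph{The $P(\phi)_2$ Euclidean (quantum) field theory}, Princeton University Press, 1974.

\bibitem[SH]{SH} B. Simon and R. H\o egh-Krohn, Hypercontractive semigroups and two dimensional self-coupled Bose fields, \emph{J. Funct. Anal.} 9 (1972), 121--180.

\bibitem[St]{St} E. M. Stein, Some results in harmonic analysis in $\RR^n$, for $n\to\infty$, \emph{Bull. Amer. Math. Soc.} 9 (1983), 71--73.

\bibitem[UZ]{UZ} R. Urban and J. Zienkiewicz, Dimension free estimates for Riesz transforms of some Schr\"odinger operators, \emph{Israel J. Math.} 173 (2009), 157--176.

\end{thebibliography}

\end{document}
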